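# Optimal codes of $d+2$ lines in $\mathbf R^d$ for $d=5,6$, without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mixon and Parshall classified the optimal $7$-codes in $\mathbf{RP}^4$ and the optimal $8$-codes in $\mathbf{RP}^5$ by a computer analysis of 774 sign patterns. We give a short proof that can be checked by hand. The same method settles the next case they left open, ten lines in $\mathbf R^8$.

## 1. Introduction

Let $E_{n,d}$ be the set of Gram matrices of $n$ unit vectors in $\mathbf R^d$. Call $G\in E_{n,d}$ *optimal* if it minimizes the coherence $\max_{i\ne j}|G_{ij}|$. Two matrices are *equivalent* if they are conjugate by a signed permutation matrix. Put

$$
\begin{aligned}
f_a(x)&=x^3-9x^2-x+1,\\
f_b(x)&=106x^6-264x^5-53x^4+84x^3+20x^2-4x-1,\\
f_c(x)&=53x^6+484x^5+814x^4-860x^3-347x^2+352x-32.
\end{aligned}
$$

Let $a\approx0.286$ and $b\approx0.241$ be the second smallest real roots of $f_a$ and $f_b$, and let $c\approx0.104$ be the fourth smallest real root of $f_c$. Define

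$$
G_5=\begin{pmatrix}
1&-a&a&-a&a&-a&a\\
-a&1&a&a&a&-a&a\\
a&a&1&-a&a&a&-a\\
-a&a&-a&1&a&-a&-a\\
a&a&a&a&1&a&a\\
-a&-a&a&-a&a&1&-a\\
a&a&-a&-a&a&-a&1
\end{pmatrix},
$$

$$
G_6=\begin{pmatrix}
1&b&b&-b&b&c&b&-b\\
b&1&-b&-b&-b&-b&-c&-b\\
b&-b&1&-b&-b&-b&-b&-b\\
-b&-b&-b&1&b&-b&b&-b\\
b&-b&-b&b&1&-b&-b&b\\
c&-b&-b&-b&-b&1&b&-b\\
b&-c&-b&b&-b&b&1&b\\
-b&-b&-b&-b&b&-b&b&1
\end{pmatrix}.
$$

**Theorem 1** (Mixon–Parshall [7]). *For $d\in\{5,6\}$, a matrix in $E_{d+2,d}$ is optimal if and only if it is equivalent to $G_d$.*

**Previous results.** For $n=d+2$, Fejes Tóth [4] solved the case $d=3$. Fickus, Jasper and Mixon [5] solved $d=4$ by computer. Bukh and Cox [2] proved that the coherence is at least $3/(2d+1)$, and that this is attained exactly when $d\equiv1\pmod 3$.

The only earlier proof of Theorem 1 that I know is the one in [7]. It enumerates 160 sign patterns for $d=5$ and 614 for $d=6$. It then uses cylindrical algebraic decomposition and 558 numerically generated Positivstellensatz certificates, which take several hours to compute.

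**What is new.** We prove Theorem 1, including uniqueness and the exact constants, with no enumeration of sign patterns and no machine computation. The tools are the separating hyperplane theorem, the Courant–Fischer theorem and the Perron–Frobenius theorem. No result from the cited papers is used.

The idea is that the kernel of an optimal Gram matrix gives $n$ vectors in the plane, whose angular order determines almost the whole matrix. Sections 2–4 contain this argument, and Section 5 matches the constants $b$ and $c$.

The method also settles the case $d=8$, which is left open in [7] and, to my knowledge, has remained open. Let $J_k$ be the $k\times k$ all-ones matrix, and put

$$H_n=\Big(\operatorname{sgn}\cos\tfrac{\pi(i-j)}n\Big)_{i,j=1}^n .$$

**Theorem 2.** *A matrix in $E_{10,8}$ is optimal if and only if it is equivalent to $(1+\mu)I-\mu\,H_5\otimes J_2$, where $\mu=1/(1+2\sqrt5)$.*

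This is proved in Section 6 and is not needed for Theorem 1.

**Sources of ideas.** Bukh and Cox [2] work with the kernel of the Gram matrix, and build codes from matrices with a multiple top eigenvalue. Sign rules like the one in Lemma 1 are known for extremal *sums* of eigenvalues [1, 3, 6]. In that setting Basso [1] perturbs entries belonging to orthogonal pairs, and Li [6] uses the angular order. The dual matrix in the proof of Lemma 1 is a standard device in eigenvalue optimization; see Overton [8].

## 2. Reduction to the plane

Let $\mathcal A_n$ be the compact convex set of symmetric $n\times n$ matrices with unit diagonal and entries in $[-1,1]$. Write $\lambda_1\ge\lambda_2\ge\cdots$ for eigenvalues, and put

$$\lambda=\max_{A\in\mathcal A_n}\lambda_2(A),\qquad \nu=\lambda/2 .$$

Call the maximizers *extremal*. The squares of the eigenvalues of a matrix in $\mathcal A_n$ sum to at most $n^2$, so $\lambda\le n/\sqrt2$.

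The vectors $(\cos\frac{\pi j}n)_j$ and $(\sin\frac{\pi j}n)_j$ are eigenvectors of $H_n\in\mathcal A_n$ with the same eigenvalue $\eta_n=\sum_{j=1}^n|\cos\frac{\pi j}n|$. Hence $\lambda\ge\eta_n$. Since $\eta_7=4.49\ldots$ and $\eta_8=5.02\ldots$, for $n=7,8$ we get

$$\lambda\notin\mathbf Z,\qquad \lambda>\frac{n-1}{\sqrt2}>4. \tag{1}$$

The rest of this section uses only (1).

**Lemma 1.** *Let $A$ be extremal. Then $\lambda_1(A)=\lambda$. Moreover, there is an $n\times2$ matrix $Z$ of rank $2$, with nonzero rows $z_1,\dots,z_n$, such that*

$$AZ=\lambda Z,\qquad A_{ij}=\operatorname{sgn}(z_i\cdot z_j)\quad\text{whenever }z_i\cdot z_j\neq0 .$$

*Proof.* Let the two columns of $Y$ be orthonormal eigenvectors for $\lambda_1(A)$ and $\lambda_2(A)$. By Courant–Fischer and the definition of $\lambda$, the convex set $\{Y^TBY-\lambda I: B\in\mathcal A_n\}$ contains no positive definite matrix. Separating it from the positive definite cone gives a nonzero $M\succeq0$ with

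$$\operatorname{tr}\big(M(Y^TBY-\lambda I)\big)\le0\qquad\text{for all }B\in\mathcal A_n .$$

The matrix $D=Y^TAY-\lambda I=\operatorname{diag}(\lambda_1(A)-\lambda,\,0)$ is positive semidefinite. So equality holds at $B=A$, and $DM^{1/2}=0$.

Put $Z=YM^{1/2}$. Then $AZ=Y(\lambda I+D)M^{1/2}=\lambda Z$. Also $B=A$ maximizes $\operatorname{tr}(MY^TBY)=\sum_{i,j}B_{ij}\,z_i\cdot z_j$ over $\mathcal A_n$, which gives the sign rule.

Suppose $Z$ has rank $1$. The sign rule and $AZ=\lambda Z$ then give $\lambda|z_i|=\sum_j|z_j|$ whenever $z_i\ne0$. Summing shows that $\lambda$ is the number of nonzero rows, contrary to (1). So $Z$ has rank $2$, $M$ is invertible, and $D=0$.

If some $z_i=0$, deleting row and column $i$ leaves a matrix in $\mathcal A_{n-1}$ with $\lambda$ as a multiple eigenvalue. Then $\lambda\le(n-1)/\sqrt2$, again contrary to (1). ∎

If $G\in E_{n,n-2}$ has coherence $\mu$, then $\mu>0$ and

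$$G=(1+\mu)I-\mu A \tag{2}$$

for some $A\in\mathcal A_n$ with $\lambda_2(A)=1+1/\mu$. Thus $\mu\ge1/(\lambda-1)$. Conversely, if $A$ is extremal and $\mu=1/(\lambda-1)$, then by Lemma 1 the matrix (2) lies in $E_{n,n-2}$ and has coherence at most $\mu$. Therefore *the optimal Gram matrices are exactly the matrices (2) with $A$ extremal and $\mu=1/(2\nu-1)$.* This correspondence respects equivalence.

Fix an extremal $A$, and $Z$ as in Lemma 1. Call the entry $A_{ij}$, or the pair $\{i,j\}$, *fractional* if $|A_{ij}|<1$. In that case $z_i\perp z_j$.

**Lemma 2.** *(a) There are at most two fractional pairs.*

*(b) If $k\ne l$ and $z_l=\alpha z_k$ with $\alpha>0$, then $A_{kr}=A_{lr}\in\{\pm1\}$ for every $r$.*

*Proof.* We first show that

$$A+E\in\mathcal A_n\ \text{ and }\ Z^TEZ=0\quad\Longrightarrow\quad EZ=0. \tag{3}$$

The Rayleigh quotient of $A+E$ equals $\lambda$ on the column space of $Z$, so $A+E$ is extremal. By Lemma 1 its largest eigenvalue is $\lambda$. The columns of $Z$ therefore maximize its Rayleigh quotient, and so $(A+E)Z=\lambda Z$. This proves (3).

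(a) For a fractional pair, $z_iz_j^T+z_jz_i^T$ lies in the two-dimensional space of traceless symmetric $2\times2$ matrices. Given three fractional pairs, a linear dependence yields a small symmetric $E\ne0$, supported on them, with $Z^TEZ=0$.

The support of $E$ is a graph with at most three edges. It is not a triangle, since the plane has no three nonzero pairwise orthogonal vectors. So some vertex $i$ has exactly one neighbour $j$. Row $i$ of $EZ$ is then $E_{ij}z_j\neq0$, contradicting (3).

(b) By the sign rule we may assume $z_r\perp z_k$, so $r\ne k,l$. If the claim fails, one of $A_{kr},A_{lr}$ can be increased and the other decreased within $[-1,1]$. Take $E_{lr}=E_{rl}=\varepsilon$, $E_{kr}=E_{rk}=-\alpha\varepsilon$ and all other entries zero, with $\varepsilon\neq0$ small and of the appropriate sign. Then $Z^TEZ=0$, but row $l$ of $EZ$ is $\varepsilon z_r\ne0$. This contradicts (3). ∎

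**The angular order.** After changing signs and permuting, we may assume that the $z_i$ have arguments $0\le\theta_1\le\dots\le\theta_n<\pi$. Extend the notation to all integer indices by

$$z_{i+n}=-z_i,\qquad\theta_{i+n}=\theta_i+\pi,\qquad A_{i+n,j}=A_{i,j+n}=-A_{ij}.$$

Any $n$ consecutive indices give a matrix equivalent to $A$. Also $\lambda z_i=\sum_jA_{ij}z_j$, where $j$ runs over any $n$ consecutive indices. So we are free to shift the indices. We may also reverse them, by reflecting the plane.

**Lemma 3.** *(a) For each $i$, the sequence $A_{ii},A_{i,i+1},\dots,A_{i,i+n}$ is nonincreasing and has at most one fractional term.*

*(b) If $1\le k<\nu+1$, then $A_{i,i+k}>-1$.*

*Proof.* (a) The term $A_{ij}$ is $1$ if $\theta_j-\theta_i<\pi/2$, and $-1$ if $\theta_j-\theta_i>\pi/2$. If several $j$ have $\theta_j-\theta_i=\pi/2$, their terms are all $1$ or all $-1$ by Lemma 2(b).

(b) Shift so that $i=0$, and put $v_j=\det(z_0,z_j)$ for $0\le j<n$. Then $v$ is a nonzero, nonnegative $\lambda$-eigenvector with $v_0=0$. Let $v_r$ be its largest entry. If $A_{0k}=-1$, then $A_{0j}=-1$ for $k\le j<n$. Adding the eigenvalue equations for rows $r$ and $0$ gives

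$$2\nu v_r=\sum_{j=1}^{n-1}(A_{rj}+A_{0j})v_j\le2(k-1)v_r ,$$

contrary to $k<\nu+1$. ∎

Since $\nu>2$, it follows that

$$A_{i,i+1}=A_{i,i+2}=1,\qquad A_{i,i+3}>-1\qquad\text{for all }i. \tag{4}$$

## 3. Seven lines

Let $n=7$. By (4) and the identity $A_{ij}=-A_{j,i+7}$, the matrix $A$ agrees with $H_7$ except at fractional pairs. Modulo $7$ these have the form $\{i,i+3\}$, and there are at most two of them.

Suppose there is a fractional pair. Any two residues modulo $7$ are within distance $3$. So we can shift so that $\{1,4\}$ is fractional and the other fractional pair, if any, is $\{i,i+3\}$ with $2\le i\le4$. On the indices $1,\dots,7$ we then have $A\le H_7$ entrywise, and $A\ne H_7$.

Lemma 2(b) gives $\theta_0<\theta_1$, so $\theta_7-\theta_1<\pi$. Hence some linear functional is positive on $z_1,\dots,z_7$. Its values form a positive $\lambda$-eigenvector $v$ of $A$. The double eigenvalue $\eta_7$ is the largest eigenvalue of $H_7$, because $3\eta_7^2>49$. Thus

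$$\lambda|v|^2=v^TAv<v^TH_7v\le\eta_7|v|^2,$$

contradicting $\lambda\ge\eta_7$. Therefore $A=H_7$ and $\lambda=\eta_7$.

The eigenvector $x_j=\sin\frac{\pi(4-j)}7$ satisfies

$$\nu x_1=x_1+x_2+x_3,\qquad \nu x_2=x_1+x_2,\qquad \nu x_3=x_1 .$$

Hence $\nu^3-2\nu^2-\nu+1=0$, and substituting $\nu=(1+\mu)/(2\mu)$ gives $f_a(\mu)=0$. The cubic $f_a$ has one root in each of $(-1,0)$, $(0,1)$ and $(1,\infty)$, so $\mu=a$.

Finally, list the vectors of $G_5$ in the order $2,1,6,-5,4,7,3$, where a minus sign means that the vector is negated. Their Gram matrix is $(1+a)I-aH_7$. This proves Theorem 1 for $d=5$. ∎

## 4. Eight lines

Let $n=2h$ with $h=4$. We keep the letter $h$ because Section 6 reuses the formulas with $h=5$. Put $W_{ij}=(1+A_{ij})/2\in[0,1]$.

### Step 1: $A_{ij}=1$ whenever $|i-j|<h$

Put $k=h-1$. By (4) and shifting, it suffices to show that $A_{0k}$ is not fractional. Suppose it is, and put

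$$w=W_{0k},\qquad P=\{1,\dots,k-1\},\qquad Q=\{k+1,\dots,n-1\}.$$

We have $\theta_k=\theta_0+\pi/2$. By Lemma 2(b), the vectors indexed by $P$ lie strictly between $z_0$ and $z_k$, and those indexed by $Q$ lie strictly between $z_k$ and $-z_0$. So $A_{ij}=1$ when $i,j$ both lie in $P\cup\{k\}$ or both lie in $Q\cup\{k\}$. Also $A_{0j}=1$ on $P$ and $A_{0j}=-1$ on $Q$.

The eigenvector $v_j=\det(z_0,z_j)/\det(z_0,z_k)$, for $0\le j<n$, is nonnegative and has $v_0=0$ and $v_k=1$. For $i\in P$ and $j\in Q$, combine its eigenvalue equations as row $k$ plus row $0$, row $j$ plus row $0$, and row $k$ minus row $i$. This gives

$$\sum_{l\in P}v_l=\nu-w,\qquad \nu v_j=w+\sum_{l\in P}W_{lj}v_l,\qquad \nu(1-v_i)=\sum_{j\in Q}(1-W_{ij})v_j. \tag{5}$$

Sum the third equation over $i\in P$ and substitute the first two:

$$\nu^2(|P|+w-\nu)=wN+T, \tag{6}$$

where

$$N=\sum_{i\in P,\ j\in Q}(1-W_{ij}),\qquad T=\sum_{i,l\in P,\ j\in Q}(1-W_{ij})W_{lj}v_l\ \ge0 .$$

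The reversal $j\mapsto k-j$ preserves $w$, maps $P$ to $P$, and maps $Q$ to $Q-n$. It therefore replaces $N$ by $|P||Q|-N$. So we may assume $N\ge|P||Q|/2$.

Here $|P|=2$ and $|Q|=4$, so (6) gives $\nu^2(2+w-\nu)\ge4w$. Equivalently, $w(\nu^2-4)\ge\nu^2(\nu-2)$. Dividing by $\nu-2>0$ gives $\nu^2\le w(\nu+2)<\nu+2$, which is false for $\nu>2$.

### Step 2: the entries $A_{i,i+h}$

By Step 1, $A$ is determined by the numbers $w_i=W_{i,i+h}$, which satisfy $w_{i+h}=1-w_i$. The eigenvalue equations now read

$$2\nu z_i=z_{i-h+1}+\dots+z_{i+h-1}+(2w_i-1)z_{i+h}.$$

Put $u_i=\nu z_i-w_iz_{i+h}$. Subtracting consecutive equations gives $u_{i+1}=\nu z_i+(1-w_i)z_{i+h}$. Let $X_i$ be the $2\times2$ matrix with rows $z_i,z_{i+h}$, and let $U_i$ have rows $u_i,u_{i+h}$. Then

$$U_i=L_i^TX_i,\qquad U_{i+1}=L_iX_i,\qquad L_i=\begin{pmatrix}\nu&1-w_i\\-w_i&\nu\end{pmatrix}.$$

Each $L_i$ is invertible. So all the $X_i$ and $U_i$ have the same row space, which must be $\mathbf R^2$. The matrix $L_i(L_i^T)^{-1}$, which takes $U_i$ to $U_{i+1}$, is a positive multiple of

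$$R_i=\begin{pmatrix}p_i&1\\-1&q_i\end{pmatrix},\qquad p_i=\nu-\frac{(1-w_i)^2}{\nu},\qquad q_i=\nu-\frac{w_i^2}{\nu}.$$

Put $m=\nu-1/\nu>1$. As $w_i$ goes from $0$ to $1$, $p_i$ increases strictly from $m$ to $\nu$, and $q_i$ decreases strictly from $\nu$ to $m$.

Since $u_{2h}=-u_0$, we have $U_h=\Omega U_0$ with $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. So $R_1R_0$ is a nonzero multiple of $S^{-1}\Omega$, where $S=R_{h-1}\cdots R_2$. Comparing diagonal entries gives

$$\frac{p_0p_1-1}{q_0q_1-1}=\frac{S_{12}}{-S_{21}}. \tag{7}$$

For $h=4$ this says

$$\frac{p_0p_1-1}{q_0q_1-1}=\frac{q_2+p_3}{p_2+q_3}. \tag{8}$$

If $w_0=1$, the left side is $(\nu p_1-1)/(mq_1-1)$. This is at least $1$, with equality exactly when $w_1=0$.

By Lemma 2(a), $w_i\in\{0,1\}$ for at least two residues $i$ modulo $4$. There are two cases.

* **Two such residues are adjacent.** Using $w_{i+4}=1-w_i$, shift so that $w_0=1$ and $w_1\in\{0,1\}$. If $w_1=1$, the left side of (8) is $(\nu^2-1)/(m^2-1)>\nu/m$, while the right side is at most $\nu/m$. So $w_1=0$.
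* **Two such residues differ by $2$.** For one of them, $i$, the cyclic sequence $w_i,w_{i+2},w_{i+4},w_{i+6}$ is a rotation of $1,1,0,0$. Shift so that $w_0=w_2=1$. The right side of (8) is $(m+p_3)/(\nu+q_3)\le1$, so again $w_1=0$.

In both cases $w_0=1$, $w_1=0$, and both sides of (8) equal $1$. Hence $p_2-q_2=p_3-q_3$, which means $w_2=w_3$. Call this common value $w$, and put $t=2w-1$.

Thus $A$ is the matrix $A(t)$ obtained from $H_8$ by setting

$$(A_{15},A_{26},A_{37},A_{48})=(-1,\,t,\,t,\,-1),$$

and likewise for the transposed entries.

### Step 3: the last parameter

The matrix $A(t)$ commutes with the reversal $j\mapsto9-j$. In terms of the first four coordinates, it acts on symmetric vectors as $2K$ and on antisymmetric vectors as $2(J_4-K)$, where $K_{ij}=W_{i,9-j}$. Explicitly,

$$K=\begin{pmatrix}0&0&0&0\\0&0&w&1\\0&w&1&1\\0&1&1&1\end{pmatrix},\qquad J_4-K=\begin{pmatrix}1&1&1&1\\1&1&1-w&0\\1&1-w&0&0\\1&0&0&0\end{pmatrix}.$$

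Apart from the zero row and column of $K$, both matrices are nonnegative and irreducible. By Perron–Frobenius, the largest eigenvalue $\rho$ of each is simple. The largest eigenvalue $2\nu$ of $A$ is multiple, so

$$\rho(K)=\rho(J_4-K)=\nu. \tag{9}$$

Again by Perron–Frobenius, $\rho(K)$ is strictly increasing in $w$ and $\rho(J_4-K)$ is strictly decreasing. So at most one $w$ satisfies (9). An extremal matrix exists by compactness. Hence *there is exactly one optimal matrix in $E_{8,6}$ up to equivalence.*

## 5. The constants $b$ and $c$

Listing the vectors of $G_6$ in the order $8,6,2,3,5,-1,7,-4$ gives the matrix $(1+b)I-bA(c/b)$. It remains to check that $\mu=b$ and $\mu t=c$.

By (9), the characteristic polynomials of $K$ and $J_4-K$ give

$$
\begin{aligned}
\nu^3-2\nu^2-(1+w^2)\nu+(1-w)^2&=0,\\
\nu^4-2\nu^3-\big(2+(1-w)^2\big)\nu^2+(1+w^2)\nu+(1-w)^2&=0 .
\end{aligned}
$$

These equations are linear in $(1-w)^2$ and $1+w^2$. Solving them gives

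$$(1-w)^2=\frac{\nu^2(\nu^2-\nu-4)}{\nu^2-2},\qquad 1+w^2=\frac{\nu^2(\nu^2-\nu-3)}{\nu^2-2}.$$

Subtracting, we get $2w=\nu^2/(\nu^2-2)$, so $t=2/(\nu^2-2)$. The formula for $(1-w)^2$ then says $F(\nu)=0$, where

$$
\begin{aligned}
F(x)&=4x^2(x^2-2)(x^2-x-4)-(x^2-4)^2\\
&=4x^6-4x^5-25x^4+8x^3+40x^2-16 .
\end{aligned}
$$

**The constant $b$.** The polynomial $F$ changes sign on each of $(-2,0)$, $(\frac12,1)$, $(1,2)$ and $(\frac52,3)$. It also has a negative local maximum, since $F(-1)=-1$, $F'(-1)=0$ and $F''(-1)=-68$. This is impossible for a polynomial whose roots are all real. So $F$ has exactly four real roots, and $\nu>2$ is the largest.

Expanding gives $f_b(x)=-16x^6F\big(\frac{1+x}{2x}\big)$. The real roots of $f_b$ are therefore the numbers $1/(2r-1)$, where $r$ is a real root of $F$. Exactly one of them is negative, and $\mu=1/(2\nu-1)$ is the least positive one. Thus $\mu=b$.

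**The constant $c$.** Put $s=2/(\mu t)=(\nu^2-2)(2\nu-1)$. Since $\nu>5/2$, we have $s>17$. Moreover,

$$2\nu^3-\nu^2-4\nu+2-s=0,\qquad 3\nu^2-10s\nu+2s^2-13s-14=2F(\nu)=0 .$$

Reducing the cubic in $\nu$ modulo the quadratic gives

$$(94s^2+24s+24)\,\nu=20s^3-133s^2-116s+12 .$$

Substitute this into the quadratic, clear denominators and divide by $9$:

$$8s^6-176s^5+347s^4+1720s^3-3256s^2-3872s-848=0 .$$

The left side is $-\frac14s^6f_c(2/s)$. So $\mu t$ is a root of $f_c$ in $(0,\frac15)$.

The values of $f_c$ at $-10,-5,-1,0$ alternate in sign, and Descartes' rule allows at most three negative roots. So there are exactly three. On $[0,\frac15]$ we have $f_c'(x)\ge352-694x-2580x^2>0$. Hence $\mu t$ is the fourth smallest real root of $f_c$, that is, $\mu t=c$.

This completes the proof of Theorem 1. ∎

## 6. Ten lines: proof of Theorem 2

Let $n=10$, $h=5$ and $\nu_0=\eta_5=1+\sqrt5$. The matrix $H_5\otimes J_2$ has the double eigenvalue $2\nu_0$, so $\lambda\ge2\nu_0>9/\sqrt2>6$.

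Suppose $\lambda\ge7$. The other eight eigenvalues of an extremal matrix then sum to at most $-4$, so the squares of all ten sum to at least $98+2=100$. Equality must hold, which forces a $\pm1$ matrix with eigenvalue $-\frac12$. This is impossible, since $-\frac12$ is not an algebraic integer.

So (1) holds and Section 2 applies. Since $\nu\ge\nu_0>3$, Lemma 3 gives $A_{i,i+4}>-1$ for all $i$.

**Step 1.** Suppose $A_{04}$ is fractional. We use (5) and (6) with $|P|=3$, $|Q|=5$ and $N\ge15/2$. The left side of (6) is decreasing in $\nu$ for $\nu\ge3$, and $\nu_0^2(4-\nu_0)=8$. Hence

$$T+\big(\nu_0^2-\tfrac{15}2\big)(1-w)\le\tfrac12 . \tag{10}$$

As $\nu_0^2>10$, we get $w>\frac45$. The same argument applies to every fractional pair $\{i,i+4\}$, so $W_{i,i+4}>\frac45$ for all $i$.

In particular, $W_{37}$ and $1-W_{17}=W_{7,11}$ both exceed $\frac45$. One of them equals $1$, by Lemma 3(a) applied to row $7$. Lemma 3(a) also gives $W_{1j}\le W_{2j}\le W_{3j}$ for $j\in Q$. By (5), therefore, $v_1\le v_2\le v_3$ and $v_3\ge(\nu-w)/3>\frac23$. Thus

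$$T\ge(1-W_{17})W_{37}v_3>\tfrac8{15},$$

contradicting (10). So $A_{ij}=1$ whenever $|i-j|<5$.

**Step 2.** Now (7) holds with $S=R_4R_3R_2$, and reads

$$\frac{p_0p_1-1}{q_0q_1-1}=\frac{p_3p_4+q_2p_4+q_2q_3-1}{p_3p_2+q_4p_2+q_4q_3-1}.$$

By Lemma 2(a), $w_i\in\{0,1\}$ for at least three residues modulo $5$. Two of them are adjacent, so we may shift to get $w_0=1$ and $w_1\in\{0,1\}$.

If $w_1=1$, the left side is $\frac{\nu^2-1}{m^2-1}$. The right side is at most $\frac{3\nu^2-1}{3m^2-1}$, which is smaller. So $w_1=0$ and both sides equal $1$. Comparing numerator and denominator term by term gives $w_2=w_4$.

Thus $(w_1,\dots,w_5)=(0,w,w',w,0)$. By Lemma 2(a), at least one of $w,w'$ lies in $\{0,1\}$.

**Step 3.** As in (9), $\rho(K)=\rho(J_5-K)=\nu\ge\nu_0$, where now

$$K=K(w,w')=\begin{pmatrix}0&0&0&0&0\\0&0&0&w&1\\0&0&w'&1&1\\0&w&1&1&1\\0&1&1&1&1\end{pmatrix}.$$

In each of $w$ and $w'$, $\rho(K)$ is strictly increasing and $\rho(J_5-K)$ is strictly decreasing.

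At $(w,w')=(\frac25,1)$, both spectral radii are less than $\nu_0$. Indeed, $Kx<\nu_0x$ and $(J_5-K)y<\nu_0y$ entrywise for

$$x=(1,15,30,32,35),\qquad y=(19,16,11,9,6).$$

The first inequality forces $w>\frac25$, and the second then forces $w'<1$. Hence $w=1$ or $w'=0$.

At $(w,w')=(1,0)$, both spectral radii equal $\nu_0$, with Perron vectors $(0,2,2,\nu_0,\nu_0)$ and $(4,\nu_0,\nu_0,\nu_0-2,\nu_0-2)$. If $w'=0$, then $\rho(K)\ge\nu_0$ forces $w=1$. If $w=1$, then $\rho(J_5-K)\ge\nu_0$ forces $w'=0$.

So $(w,w')=(1,0)$ and $\nu=\nu_0$. The extremal matrix is therefore unique up to equivalence, and $H_5\otimes J_2$ is extremal. Formula (2) with $\mu=1/(2\nu_0-1)=1/(1+2\sqrt5)$ gives Theorem 2. ∎
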